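\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Ad}{\mathrm{Ad}_\rho}

\title[Dehn fillings and the box principle]{Rigidity of Dehn fillings\\ from the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
March\'e and Maurin showed that, under three hypotheses on a 3-manifold bounded by a torus, almost all of its Dehn fillings have a finite and reduced $\SL$-character variety, with an effective bound on the number of exceptions. Their proof imports a bounded height theorem from diophantine geometry. We give a short proof in which the arithmetic comes down to Dirichlet's box principle and Cauchy's bound for the roots of a polynomial. It also improves their explicit bound for the subtori tangent to a plane curve.
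\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Witten's asymptotic formula \cite{witten} expresses the quantum invariants of a closed 3-manifold as a sum over representations $\rho$ of its fundamental group. Each term contains a Reidemeister torsion, which is a number only when the first cohomology group with coefficients in $\Ad$ vanishes. One therefore wants the character variety to consist of finitely many reduced points. This is a hypothesis in the work of Charles and March\'e \cite{CM} on the Dehn fillings of the figure eight knot.

Let $M$ be a 3-manifold bounded by a torus. A \emph{slope} $\gamma$ is a primitive element of $\pi_1(\partial M)\simeq\Z^2$ up to sign, and $M_\gamma$ is the corresponding Dehn filling. We write $X(\cdot)$ for the $\SL$-character variety, with its scheme structure. Our purpose is to give a simple proof of the following theorem of March\'e and Maurin \cite[Theorem 1.1]{MM}.

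\begin{theorem}\label{main}
Let $M$ be a compact connected oriented 3-manifold whose boundary is a torus. Assume that
\begin{enumerate}
\item the restriction map $r:X(M)\to X(\partial M)$ is proper;
\item $X(M)$ is reduced;
\item $r$ sends no singular point of $X(M)$ to a torsion point of $X(\partial M)$.
\end{enumerate}
Then $X(M_\gamma)$ is reduced and zero-dimensional for every $\gamma$ outside a finite set of slopes, whose cardinality is effectively bounded.
\end{theorem}

In \cite{MM} the manifold is also assumed irreducible, but we will not need this. As in that paper, the question is moved to the torus $\Gm^2$, a double cover of $X(\partial M)$. There $X(M)$ gives the curve of the $A$-polynomial \cite{CCGLS}, and the slope $(p,q)$ gives the subtorus $H_{p,q}=\{x^py^q=1\}$. Throughout, $p$ and $q$ are coprime integers.

\begin{definition}
Two curves in $\Gm^2$ are \emph{tangent at $P$} if both pass through $P$, are smooth there, and have the same tangent line. In the language of \cite{MM}, the point $P$ lies in their singular intersection.
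\end{definition}

\begin{theorem}\label{plane}
Let $C\subset\Gm^2$ be a curve, not a translate of a subtorus, defined by an irreducible polynomial $f\in\Qb[X,Y]$ with $s$ non-zero terms, total degree $\delta$, partial degrees $\delta_x,\delta_y$ and logarithmic height $h(f)$. If $C$ is tangent to $\zeta H_{p,q}$ for some torsion point $\zeta$, then
\[\max(|p|,|q|)\le \delta\,\bigl(2s\,e^{h(f)}\bigr)^{8\delta_x\delta_y+1}.\]
\end{theorem}

With $\mu=\max(\delta_x\delta_y,h(f))$, the right-hand side is at most $\delta\exp(36\,\delta^2\mu)$, whereas the bound of \cite[Theorem 1.3]{MM} is $\delta^3\exp((6\cdot10^5+1)\delta^4\mu)$; see Remark~\ref{compare}. The finiteness statement \cite[Theorem 1.4]{MM} follows at once.

\begin{theorem}\label{torsion}
An irreducible curve $C\subset\Gm^2$ over $\Qb$ which is not one of the curves $\zeta H_{p,q}$, with $\zeta$ torsion, is tangent to these curves at finitely many points altogether.
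\end{theorem}

The proofs in \cite{MM} rest on the theorem of Bombieri, Masser and Zannier \cite[Theorem 1]{BMZ} that the height is bounded on the points of $C$ with multiplicatively dependent coordinates, and on Habegger's explicit form of it \cite[Theorem B.1]{Hthesis}. Theorem~\ref{torsion} has since been extended to higher-dimensional tori by Ballini \cite{Ballini}, and to split semiabelian varieties by Ballini, Capuano and Ottolini \cite{BCO}. For a curve as in Theorem~\ref{plane}, the argument of \cite{BCO} again quotes \cite{BMZ}, and combines it with a degree bound and Northcott's theorem.

We use none of these results. If $x$ and $y$ are multiplicatively dependent and $x$ is not a root of unity, the box principle lets us write $(x,y)=(u^b,wu^{-a})$, with $b$ bounded and $w$ of much smaller height than $u$. Now $u$ is a root of $f(T^b,wT^{-a})$, and a root cannot have much larger height than the coefficients. This bounds the height of $u$, and it is the whole diophantine argument (Proposition~\ref{height}).

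The reduction to a plane curve, and the idea of bounding $(p,q)$ by the height of the point of tangency, are due to March\'e and Maurin. Apart from its constants, Proposition~\ref{height} is the plane case of \cite[Theorem 1]{BMZ}, and also of a theorem of Bombieri and Zannier \cite{Zapp}. Replacing a multiplicative relation by an approximate one with bounded exponents is a known device: see Habegger \cite[Section 2, Step III]{Heff}, Viada \cite{Viada}, and Amoroso, Masser and Zannier \cite[Proposition 6.1]{AMZ}. Our observation is that for a plane curve nothing beyond Cauchy's bound is needed afterwards. On the topological side, we show that a given character can spoil at most one filling (Proposition~\ref{oneslope}). Any finite set of characters may then be discarded, so that parabolic characters and singular branches of the $A$-polynomial need no separate study.

\section{Character varieties and the reduction}\label{character}

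We work over $\Qb$; Theorem~\ref{main} is unaffected by extending scalars to $\mathbb{C}$. For a finitely generated group $\Gamma$, let $R(\Gamma)$ be the affine scheme $\mathrm{Hom}(\Gamma,\SL)$ and let $X(\Gamma)=R(\Gamma)/\!/\SL$. The points of $X(\Gamma)$ are the characters $\chi_\rho$ of representations $\rho$. For a connected manifold, $R$ and $X$ are those of the fundamental group. We write $T$ for Zariski tangent spaces, and use the following classical facts, for which \cite{LM,Sikora} are general references.

\begin{enumerate}
\item[(a)] If $N,N'$ are normal subgroups of $\Gamma$, then $X(\Gamma/N)$ and $X(\Gamma/N')$ are closed subschemes of $X(\Gamma)$, with scheme-theoretic intersection $X(\Gamma/NN')$. Indeed, this is clear for $R$, and taking $\SL$-invariants is exact.
\item[(b)] $T_\rho R(\Gamma)$ is the space of cocycles $Z^1(\Gamma,\Ad)$, and the coboundaries form the tangent space to the orbit of $\rho$. If $\rho$ is irreducible, then $T_{\chi_\rho}X(\Gamma)\simeq H^1(\Gamma,\Ad)$.
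\item[(c)] If $\Gamma$ is finite, all tangent spaces of $X(\Gamma)$ vanish. Indeed, $H^1(\Gamma,\Ad)=0$ for all $\rho$, so by (b) the scheme $R(\Gamma)$ is smooth and its orbits are open.
\item[(d)] Diagonal representations define a map $\pi:\Gm^2\to X(\Z^2)$, which is the quotient by $P\mapsto P^{-1}$ (see \cite{PS}). It is \'etale outside $E=\{\pm1\}^2$. The \emph{torsion points} of $X(\Z^2)$ are the images of those of $\Gm^2$. The subscheme $X(\Z^2/\langle(p,q)\rangle)\simeq X(\Z)=\mathbb{A}^1$ is the reduced curve $\pi(H_{p,q})$.
\item[(e)] Let $M$ be a compact connected oriented 3-manifold bounded by a torus, and let $V$ be $\Ad$ or the constant local system $\Qb$. The restriction map $H^1(M,V)\to H^1(\partial M,V)$ has rank $\frac12\dim H^1(\partial M,V)=\dim H^0(\partial M,V)$. This is the ``half lives, half dies'' consequence of Poincar\'e duality (see \cite{HK}).
\end{enumerate}

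From now on $M$ is as in Theorem~\ref{main}. We put $\Gamma=\pi_1(M)$ and fix a basis of $\pi_1(\partial M)$. The map $r$ is proper and affine, hence finite. So $C=\pi^{-1}(r(X(M)))$ is closed in $\Gm^2$, and we give it the reduced structure.

\begin{lemma}\label{dimension}
$X(M)$ and $C$ have dimension at most $1$.
\end{lemma}
\begin{proof}
They have the same dimension, as $r$ and $\pi$ are finite. Suppose it is $2$. By generic smoothness, the differential of $R(M)\to X(\partial M)$ has rank $2$ at some $\rho$ whose image is outside $\pi(E)$. By (b), this differential factors through the map $H^1(M,\Ad)\to H^1(\partial M,\Ad)$. But the restriction of $\rho$ to the boundary is diagonalizable and not central, so that map has rank $1$ by (e).
\end{proof}

The group $\pi_1(M_\gamma)$ is the quotient of $\Gamma$ by the normal closure of $\gamma$, so $X(M_\gamma)$ is a closed subscheme of $X(M)$. It contains the trivial character. Call $\chi$ \emph{bad for $\gamma$} if $\chi\in X(M_\gamma)$ and $T_\chi X(M_\gamma)\neq0$. By Nakayama's lemma, $X(M_\gamma)$ is reduced and zero-dimensional exactly when no character is bad for $\gamma$.

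\begin{proposition}\label{oneslope}
A character $\chi\in X(M)$ is bad for at most one slope.
\end{proposition}
\begin{proof}
Suppose that $\chi$ is bad for two slopes, and let $\Gamma'$ be the quotient of $\Gamma$ obtained by killing both. The image $\Phi$ of $\pi_1(\partial M)$ in $\Gamma'$ is finite. By (a) we have $\chi=\chi_\rho$ for a representation $\rho$ of $\Gamma'$, so $r(\chi)$ is torsion. By hypothesis (3), $X(M)$ is smooth at $\chi$. Thus $T_\chi X(M)$ is a line, equal to the tangent space of each of the two fillings, and (a) gives
\begin{equation}\label{line}
T_\chi X(\Gamma')=T_\chi X(M)\neq0 .
\end{equation}

\emph{Case 1: $\rho$ is irreducible.} By (b) and \eqref{line}, the injection $H^1(\Gamma',\Ad)\to H^1(\Gamma,\Ad)=H^1(M,\Ad)$ is bijective. Restriction to $\partial M$ therefore factors through $H^1(\Phi,\Ad)=0$. But $H^0(\partial M,\Ad)\ne0$, since the finite abelian group $\rho(\Phi)$ is diagonalizable. This contradicts (e).

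\emph{Case 2: $\rho$ is reducible.} Let $Y=X(\Gamma^{\mathrm{ab}})\subset X(M)$. The map $\mathrm{Hom}(\Gamma,\Gm)\to Y$, $\lambda\mapsto\lambda+\lambda^{-1}$, has finite fibers and its image contains $\chi$. By (e), the image of $H_1(\partial M)$ in $H_1(M)$ has rank $1$. Hence
\[1\le b_1(M)\le\dim_\chi Y\le\dim T_\chi Y\le\dim T_\chi X(M)=1 .\]
So $b_1(M)=1$, and $(\Gamma')^{\mathrm{ab}}$ is finite, being the quotient of $H_1(M)$ by a subgroup of rank $1$. Moreover $T_\chi Y=T_\chi X(M)$. Now (a) and \eqref{line} give $T_\chi X((\Gamma')^{\mathrm{ab}})=T_\chi X(\Gamma')\cap T_\chi Y\neq0$, which contradicts (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, given Theorem~\ref{plane}]
Let $B$ be the set of $\chi\in X(M)$ such that $d_\chi r$ is not injective or $r(\chi)\in\pi(E\cup\mathrm{Sing}\,C)$. There are finitely many points of the first kind, because $X(M)$ is reduced of dimension at most $1$, the map $r$ contracts no curve, and the characteristic is zero. There are finitely many of the second kind because $r$ is finite. By Proposition~\ref{oneslope}, at most $|B|$ slopes have a bad character in $B$.

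Suppose now that $\chi\notin B$ is bad for $\gamma=(p,q)$. Write $r(\chi)=\pi(P)$ and take $v\ne0$ in $T_\chi X(M_\gamma)$. The vector $d_\chi r(v)$ is non-zero. It is tangent to the reduced variety $r(X(M))$ because $X(M)$ is reduced. It is tangent to $\pi(H_{p,q})$ by (d), because the restriction of $r$ to $X(M_\gamma)$ factors through $X(\Z^2/\langle\gamma\rangle)$. As $\pi$ is \'etale at $P$, this vector lifts to a non-zero vector tangent at $P$ to both $C$ and $H_{p,q}$. Since $C$ is smooth at $P$, one of its one-dimensional components $C_1,\dots,C_\ell$, say $C_i$, is tangent to $H_{p,q}$.

If $C_i$ is a translate of a subtorus, this determines the slope, and we put $N_i=1$. Otherwise $\max(|p|,|q|)\le N_i$, where $N_i$ is the bound of Theorem~\ref{plane} for $C_i$. The number of exceptional slopes is therefore at most
\[|B|+4\,(N_1^2+\dots+N_\ell^2).\]
This bound is effective: equations for $X(M)$, $B$ and the $C_i$ are obtained by elimination and factorization from a presentation of $\Gamma$ and two words representing the basis of $\pi_1(\partial M)$.
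\end{proof}

\section{Plane curves}\label{curves}

We first recall the definition of the height (see \cite[Chapter 1]{BG}). For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual or a $p$-adic absolute value of $\mathbb{Q}$, and put $n_v=[K_v:\mathbb{Q}_v]/[K:\mathbb{Q}]$. For a non-zero vector $z$ over $K$, put
\[|z|_v=\max_i|z_i|_v,\qquad h(z)=\sum_v n_v\log|z|_v .\]
This depends neither on $K$ nor, by the product formula, on the scaling of $z$. The height of a polynomial or Laurent polynomial is that of its vector of coefficients, and the height of a number $x$ is $h(x)=h(1:x)$. We have $h(x^m)=|m|\,h(x)$ for $x\ne0$ and $m\in\Z$, and $h(p:q)=\log\max(|p|,|q|)$.

Let $C$ and $f=\sum a_{ij}X^iY^j$ be as in Theorem~\ref{plane}. Since $C$ is not a translate of a subtorus, $\delta_x$ and $\delta_y$ are at least $1$. We set
\[L=h(f)+\log(2s).\]
The next lemma records two standard forms of the triangle inequality.

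\begin{lemma}\label{triangle}
\begin{enumerate}
\item[(i)] If $u\neq0$ is a root of a non-zero Laurent polynomial $F$ over $\Qb$, then $h(u)\le h(F)+\log2$.
\item[(ii)] Let $x,y\in\Qb$. If each coordinate of a non-zero vector $z$ has the form $\sum c_{ij}a_{ij}x^iy^j$ with integers $|c_{ij}|\le c$, then
\[h(z)\le h(f)+\delta_xh(x)+\delta_yh(y)+\log(cs).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varepsilon_v$ be $1$ if $v$ is archimedean and $0$ otherwise, so that $\sum n_v\varepsilon_v=1$. In (i) we may take $F$ to be a monic polynomial, and Cauchy's bound gives
\[\max(1,|u|_v)\le2^{\varepsilon_v}|F|_v .\]
In (ii) each coordinate is a sum of at most $s$ terms, so
\[|z|_v\le(cs)^{\varepsilon_v}\,|f|_v\,\max(1,|x|_v)^{\delta_x}\max(1,|y|_v)^{\delta_y}.\]
In both cases, take logarithms and sum with weights $n_v$.
\end{proof}

\begin{proposition}\label{height}
If $(x,y)\in C$ and $x^my^n=1$ for some integers $(m,n)\neq(0,0)$, then $h(x)\le4\delta_yL$ and $h(y)\le4\delta_xL$.
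\end{proposition}
\begin{proof}
By symmetry it suffices to treat $x$. We may assume $h(x)>0$, so that $n\neq0$. By Dirichlet's box principle there are integers $a,b$ with
\[1\le b\le2\delta_y,\qquad \Bigl|a-b\,\frac mn\Bigr|\le\frac1{2\delta_y}.\]
Choose $u$ with $u^b=x$, and put $w=u^ay$. Then $w^n=u^{an-bm}$, whence
\[h(w)\le\frac{h(u)}{2\delta_y}.\]
The number $u$ is a root of the Laurent polynomial
\[F(T)=f(T^b,wT^{-a})=\sum a_{ij}w^j\,T^{bi-aj}.\]
We have $F\ne0$, for otherwise the irreducible curve $C$ would be the image of $T\mapsto(T^b,wT^{-a})$, which is a translate of a subtorus. Apply Lemma~\ref{triangle}(i), and then Lemma~\ref{triangle}(ii) to the coefficients of $F$, at the point $(1,w)$ and with $c=1$. We get
\[h(u)\le h(F)+\log2\le L+\delta_yh(w)\le L+\tfrac12h(u).\]
Thus $h(u)\le2L$, and $h(x)=b\,h(u)\le4\delta_yL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
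Let $C$ be tangent to $\zeta H_{p,q}$ at $(x,y)$. Then $x^py^q$ is a root of unity, so Proposition~\ref{height} applies. At this point the non-zero linear forms $p\,dx/x+q\,dy/y$ and $df$ are proportional, that is,
\[(p:q)=\Bigl(\sum i\,a_{ij}x^iy^j:\sum j\,a_{ij}x^iy^j\Bigr).\]
Lemma~\ref{triangle}(ii) with $c=\delta$ gives
\begin{align*}
\log\max(|p|,|q|)&\le h(f)+\delta_xh(x)+\delta_yh(y)+\log(\delta s)\\
&\le(8\delta_x\delta_y+1)L+\log\delta .\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}\label{compare}
Since $s\le(\delta_x+1)(\delta_y+1)\le4\delta_x\delta_y$, we have $\log(2s)\le3\delta_x\delta_y$, hence $L\le4\mu$. Together with $8\delta_x\delta_y+1\le9\delta^2$, this gives the bound $\delta\exp(36\,\delta^2\mu)$ announced in the introduction.

In the arXiv version of \cite{MM}, Theorem 1.3 is worded for arbitrary translates of $H_{p,q}$. Its proof concerns torsion translates, and the statement has to be read in that way. Indeed, for all coprime $p,q>0$, the line $x+y=1$ is tangent to a translate of $H_{p,q}$ at $\bigl(\frac p{p+q},\frac q{p+q}\bigr)$.
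\end{remark}

\begin{proof}[Proof of Theorem~\ref{torsion}]
Two translates of subtori which are tangent at a point coincide. So if $C$ is such a translate, it is tangent to no $\zeta H_{p,q}$. Otherwise Theorem~\ref{plane} leaves finitely many pairs $(p,q)$. For each of them, and whatever $\zeta$ is, the points of tangency are critical points of the function $x^py^q$ on the smooth part of $C$. This function is not constant, so it has finitely many critical points.
\end{proof}

\end{document}
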